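\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\CIb}{{\mathcal C}^\infty_{\rm b}}
\newcommand{\CIc}{{\mathcal C}^\infty_{\rm c}}
\newcommand{\Oo}{{\mathcal O}}
\newcommand{\Sch}{{\mathcal S}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\numberwithin{equation}{section}

\title[Resolvent estimates at the boundary of the pseudospectrum]
{A short proof of the subelliptic estimate at the boundary of the
semi-classical pseudospectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}
\label{in}

This note gives a short proof of the resolvent estimate of Dencker,
Sj\"ostrand and Zworski \cite[Theorem 4]{DSZ} at boundary points of finite
type of the semi-classical pseudospectrum. We deduce it from a transport
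equation for the squared modulus of the FBI transform.

A standard illustration is the operator $(hD_x)^2+ix^2$. Its symbol fills the
first quadrant, and at interior points of the quadrant the resolvent grows
faster than any power of $1/h$. At a boundary point $z_0>0$ the resolvent is
only $\Oo(h^{-2/3})$. The exponent reflects the fact that $x^2$ vanishes to
second order along the Hamilton flow of $\xi^2$.

For the general statement we use the setting of \cite{DSZ}, where the
reduction of such examples to bounded symbols is also explained. Let
$p\in\CIb(T^*\RR^n)$, $n\geq1$, so that $p$ and all its derivatives are
bounded. Let $P(h)$ have principal part $p^w=p^w(x,hD)$. We need this only in
the form
\begin{equation}
\label{eq:P}
P(h)=p^w+\Oo_{L^2\to L^2}(h)\,.
\end{equation}
With $\{f,g\}=H_fg$ and
$H_f=\sum_j(\partial_{\xi_j}f\,\partial_{x_j}-\partial_{x_j}f\,\partial_{\xi_j})$,
the {\em semi-classical pseudospectrum} is
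\[
\Lambda(p)=\overline{\{\,p(\rho)\;:\;\{p,\bar p\}(\rho)\neq0\,\}}\,.
\]
The set of limits of sequences $p(\rho_j)$ with $|\rho_j|\to\infty$ is
denoted by $\Sigma_\infty(p)$.

Let $z_0\in\partial\Lambda(p)\setminus\Sigma_\infty(p)$, so that
$p^{-1}(z_0)$ is compact and non-empty. Write $p-z_0=p_1+ip_2$ with
$p_1,p_2$ real. The brackets of length $|I|=j$ are
\[
p_I=H_{p_{i_1}}\cdots H_{p_{i_{j-1}}}p_{i_j}\,,\qquad
I=(i_1,\dots,i_j)\in\{1,2\}^j\,.
\]
One calls $z_0$ a point of {\em finite type} if at each $\rho\in p^{-1}(z_0)$
some $p_I$ is non-zero. The {\em orders} of $\rho$ and of $z_0$ are then
\begin{equation}
\label{eq:order}
k(\rho)=\max\{\,j\;:\;p_I(\rho)=0\text{ for all }|I|\leq j\,\}\,,\qquad
k=\max_{\rho\in p^{-1}(z_0)}k(\rho)\,,
\end{equation}
and $k$ is finite by compactness. The condition that $dp\neq0$ on
$p^{-1}(z_0)$, which is part of the definition in \cite{DSZ}, is automatic:
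all brackets of length at least two vanish where $dp=0$.

\begin{thm}[Dencker--Sj\"ostrand--Zworski]
\label{thm}
Let $p\in\CIb(T^*\RR^n)$ and let $P(h)$ satisfy \eqref{eq:P}. Suppose that
$z_0\in\partial\Lambda(p)\setminus\Sigma_\infty(p)$ is of finite type and has
order $k$. Then $k$ is even, and there are $C,c_0,h_0>0$ such that for
$0<h\leq h_0$ the operator $P(h)-z_0$ is invertible on $L^2(\RR^n)$,
\begin{equation}
\label{eq:main}
\|(P(h)-z_0)^{-1}\|\leq Ch^{-\frac{k}{k+1}}\,,
\end{equation}
and $P(h)$ has no spectrum in the disc $|z-z_0|\leq c_0h^{\frac{k}{k+1}}$.
\end{thm}

\noindent
{\bf Remark.} The preprint version of \cite{DSZ} states the condition at
infinity as compactness of $p^{-1}(z_0)$. The proof there uses a positive
lower bound for $|p-z_0|$ outside a compact set, that is,
$z_0\notin\Sigma_\infty(p)$, and this is the hypothesis in the later
formulation \cite[Theorem 1.1]{Sj}. Compactness alone is not enough. For
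$p=e^{-x^2-\xi^2}(\xi+ix^2)$ on $T^*\RR$ we have $p^{-1}(0)=\{(0,0)\}$,
$H_{p_1}^2p_2(0,0)=2$ and $0\in\partial\Lambda(p)$, but $p^w$ is compact and
so is not invertible.

\medskip

Theorem \ref{thm} belongs to the theory of subelliptic operators of Egorov,
Treves and H\"ormander; see \cite{Tr} and \cite[Chapter 27]{Ho}. The proof in
\cite{DSZ} reduces $p$ to the normal form $\xi_1+if(x,\xi')$, using the
Malgrange preparation theorem and symplectic coordinates. It takes the
analysis of the brackets and a one-dimensional estimate from
\cite[\S\S27.2--27.3]{Ho}, and then localizes by the Weyl--H\"ormander
calculus for two specially constructed metrics. Dencker \cite{De} extended the
result to systems. Sj\"ostrand \cite{Sj} gave a different proof, in which
$\exp(-tP/h)$ is constructed microlocally on the FBI transform side by means
of almost holomorphic extensions and a Hamilton--Jacobi equation. His method
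also enlarges the disc by a logarithmic factor, a refinement not considered
here. Closest to the present argument is Lerner's coherent state proof
\cite{Le1} of subellipticity for $D_t+if^w(t,x,D_x)$, $f\geq0$, an operator
which is already in normal form.

The proof below needs no normal form for the operator. Take $z_0=0$. Near a
zero of $p$ we find a multiplier $q$ such that $qp=a+ib$ with $b\geq0$. If $T$
is the FBI transform, then the Husimi density $w=|Tu|^2$ satisfies
\begin{equation}
\label{eq:idea}
bw-\tfrac h2Vw=\Oo_{L^1}\big(\|P(h)u\|\,\|u\|+h\|u\|^2\big)\,,\qquad
V=H_a-\nabla b\cdot\nabla\,.
\end{equation}
Since $bw\geq0$, integration shows that $bw$ and $hVw$ obey this bound
separately. Now $V$ is a {\em real} vector field, and $b$ vanishes to order at
most $k$ along it. An elementary inequality on integral curves of length
$\tau$ therefore bounds $\int w$ by a multiple of
$\tau^{-k}\int bw+\tau\int|Vw|$, and $\tau=h^{1/(k+1)}$ gives the theorem.

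Thus the preparation theorem, Fourier integral operators and $h$-dependent
symbol classes are all avoided. No result of \cite{DSZ} or of
\cite[Chapter 27]{Ho} is used. The facts about quantization that we take for
granted are listed in \S\ref{rev}. We prove \eqref{eq:idea} in \S\ref{tr},
construct $q$ and find the order of vanishing of $b$ in \S\ref{geo}, and
conclude in \S\ref{pf}. Several of the steps have antecedents, which are
credited where they occur. What appears to be new is the use of the $L^1$
estimate \eqref{eq:idea} as the only input from the operator, so that an
ordinary flow box can replace the symplectic normal form.

\section{Review of the FBI transform}
\label{rev}

Throughout, $0<h\leq1$, and constants do not depend on $h$ or $u$. Norms
without a subscript are $L^2$ norms, and inner products are linear in the
first factor.

We use two facts about the Weyl quantization \cite[Chapter 7]{DiSj}. For
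$f\in\CIb$, the norm of $f^w$ on $L^2$ is at most
$C\sum_{|\alpha|\leq N}\sup|\partial^\alpha f|$, where $C$ and $N$ depend only
on $n$. For $f,g\in\CIb$,
\begin{equation}
\label{eq:prod}
f^wg^w=(fg)^w+\Oo_{L^2\to L^2}(h)\,.
\end{equation}

For $\rho=(x,\xi)\in\RR^{2n}$ define the coherent state $e_\rho$ and the FBI
transform by
\[
e_\rho(y)=(\pi h)^{-\frac n4}e^{i(y-x)\cdot\xi/h-|y-x|^2/2h}\,,\qquad
Tu(\rho)=(2\pi h)^{-\frac n2}\langle u,e_\rho\rangle\,.
\]
Then $T$ maps $\Sch(\RR^n)$ to $\Sch(\RR^{2n})$, and $\|Tu\|=\|u\|$ by
Plancherel's theorem. We also need two standard Gaussian integrals; see for
instance \cite[\S2.4]{Le2}. First, the kernel
$K(\rho,\sigma)=(2\pi h)^{-n}\langle e_\sigma,e_\rho\rangle$ of $TT^*$
satisfies
\begin{equation}
\label{eq:K}
|K(\rho,\sigma)|=(2\pi h)^{-n}e^{-|\rho-\sigma|^2/4h}\,.
\end{equation}
Second, the orthogonal projection onto $e_\rho$ has the Weyl symbol
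$\sigma\mapsto2^ne^{-|\sigma-\rho|^2/h}$. Hence $T^*fT=(f*G_h)^w$, where
$G_h(\sigma)=(\pi h)^{-n}e^{-|\sigma|^2/h}$. As $G_h$ is even and has integral
one, $f*G_h=f$ when $f$ is affine, and Taylor's formula gives
$f*G_h-f=\Oo(h)$ in $\CIb$ when $f\in\CIb$. So, on $\Sch(\RR^n)$,
\begin{equation}
\label{eq:wick}
T^*fT=f^w\ \text{ for affine $f$}\,,\qquad
T^*fT=f^w+\Oo_{L^2\to L^2}(h)\ \text{ for $f\in\CIb$}\,.
\end{equation}

\section{Transport of the Husimi density}
\label{tr}

\noindent
{\bf Notation.} We subtract $z_0$ from $p$ and from $P=P(h)$, so that $z_0=0$
in the rest of the paper. For $u\in\Sch(\RR^n)$ we put
\[
U=Tu\,,\qquad w=|U|^2\,,\qquad E(u)=\|Pu\|\,\|u\|+h\|u\|^2\,.
\]
Thus $0\leq w\in\Sch(\RR^{2n})$ and $\int w=\|u\|^2$. The Euclidean gradient
field of a function $f$ on $\RR^{2n}$ is written
$Y_f=\sum_j(\partial_{x_j}f\,\partial_{x_j}+\partial_{\xi_j}f\,\partial_{\xi_j})$.

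\begin{lem}
\label{l:tr}
For $f\in\CIb(T^*\RR^n)$ and $u\in\Sch(\RR^n)$,
\begin{equation}
\label{eq:tr}
\big\|\,\overline U\,Tf^wu-fw-\tfrac h2(Y_f-iH_f)w\,\big\|_{L^1}
\leq Ch\|u\|^2\,.
\end{equation}
\end{lem}

\begin{proof}
Let $\ell_\rho(\sigma)=f(\rho)+\nabla f(\rho)\cdot(\sigma-\rho)$ and
$L(\rho)=(T\ell_\rho^wu)(\rho)$. By the first part of \eqref{eq:wick},
\[
(TT^*fU)(\rho)-L(\rho)=
\int K(\rho,\sigma)\big(f(\sigma)-\ell_\rho(\sigma)\big)U(\sigma)\,d\sigma\,.
\]
By \eqref{eq:K}, the right hand side is dominated by the convolution of $|U|$
with $Ch^{-n}|\sigma|^2e^{-|\sigma|^2/4h}$, a function of $L^1$ norm $\Oo(h)$.
Young's inequality and the second part of \eqref{eq:wick} give
$\|Tf^wu-L\|\leq Ch\|u\|$. By the Cauchy--Schwarz inequality it remains to
check the identity
\begin{equation}
\label{eq:exact}
\overline UL=fw+\tfrac h2(Y_f-iH_f)w\,.
\end{equation}

Put $U_j(\rho)=(2\pi h)^{-n/2}\langle u,(y_j-x_j)e_\rho\rangle$. Since
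$(hD_{y_j}-\xi_j)e_\rho=i(y_j-x_j)e_\rho$, we have
\[
L=fU+\sum_j(\partial_{x_j}f-i\partial_{\xi_j}f)\,U_j\,.
\]
Differentiation of $e_\rho$ with respect to $\rho$ gives
$h\partial_{x_j}U=i\xi_jU+U_j$ and $h\partial_{\xi_j}U=-iU_j$. Hence
$h\partial_{x_j}w=2\Re(\overline UU_j)$ and
$h\partial_{\xi_j}w=2\Im(\overline UU_j)$, that is,
\[
\overline UU_j=\tfrac h2(\partial_{x_j}+i\partial_{\xi_j})w\,.
\]
The last two displayed formulas give \eqref{eq:exact}.
\end{proof}

\noindent
{\bf Remark.} Expansions of $Tf^w$ of this kind go back to C\'ordoba and
Fefferman \cite{CF}; see also Tataru \cite{Ta}. When integrated against a test
function, \eqref{eq:tr} becomes the first order composition formula of the
Wick calculus \cite{AM}, \cite[\S2.4]{Le2}. In physics, the sum of a Hamilton
field and a gradient field is known as the classical limit of non-Hermitian
dynamics \cite{GHK}, and the corresponding evolution equation for the Husimi
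density is derived to leading orders in \cite{HRMG}.

\begin{prop}
\label{p:en}
Let $q\in\CIb(T^*\RR^n)$, and suppose that $qp=a+ib$ with $a$ real and
$b\geq0$ everywhere. Put $V=H_a-Y_b$. Then
\begin{equation}
\label{eq:en}
\int\big(bw+h|Vw|\big)\,d\rho\leq CE(u)\,,\qquad u\in\Sch(\RR^n)\,.
\end{equation}
\end{prop}

\begin{proof}
By \eqref{eq:P} and \eqref{eq:prod}, $\|(qp)^wu\|\leq C(\|Pu\|+h\|u\|)$, so
$\overline U\,T(qp)^wu$ has $L^1$ norm at most $CE(u)$. Taking the imaginary
part in \eqref{eq:tr} with $f=qp$, we get
\begin{equation}
\label{eq:im}
\|bw-\tfrac h2Vw\|_{L^1}\leq CE(u)\,.
\end{equation}
Since $\int Vw=-\int(\operatorname{div}V)\,w=\Oo(\|u\|^2)$, it follows that
$\int bw\leq CE(u)$. As $bw\geq0$, this is a bound for $\|bw\|_{L^1}$, and a
second use of \eqref{eq:im} bounds $h\|Vw\|_{L^1}$.
\end{proof}

\section{The symbol at a boundary point}
\label{geo}

In this section the assumptions of Theorem \ref{thm} hold with $z_0=0$, and
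$\rho_0\in p^{-1}(0)$ is fixed.

\subsection{Construction of the multiplier}

The first lemma takes the place of \cite[Lemma 5.1]{DSZ}. As there, the point
is that a change of sign would make $0$ an interior point of the range of $p$.

\begin{lem}
\label{l:sign}
There exists $q\in\CIc(T^*\RR^n)$ such that $q(\rho_0)\neq0$ and
$\Im(qp)\geq0$ everywhere.
\end{lem}

\begin{proof}
Some $p_I$ with $|I|\geq2$ has no zeros in an open neighbourhood $\Omega$ of
$\rho_0$. Then $\{p,\bar p\}=-2i\{p_1,p_2\}$ cannot vanish on a non-empty open
subset of $\Omega$, since $p_I$ would vanish there too. By continuity
$p(\Omega)\subset\Lambda(p)$. Hence $p(\Omega)$ is not a neighbourhood of $0$.

Since $dp(\rho_0)\neq0$, we may suppose, after multiplying $p$ by $i$ if
necessary, that $dp_1(\rho_0)\neq0$. Shrink $\Omega$ to a coordinate
neighbourhood $\{|s|<\delta,\ |y|<\delta\}\subset\RR\times\RR^{2n-1}$, centred
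at $\rho_0$, in which $s=p_1$. By Taylor's formula,
\[
p_2(s,y)=g(y)+s\lambda(s,y)
\]
with $g$ and $\lambda$ smooth and real. Suppose that $g(y_-)<0<g(y_+)$ for
some $y_\pm$. Then $p_2(s,y_-)<r<p_2(s,y_+)$ for all small $(s,r)\in\RR^2$,
and the intermediate value theorem on the segment from $y_-$ to $y_+$ shows
that $s+ir\in p(\Omega)$. This is a contradiction, so $\pm g\geq0$ for one
choice of sign.

Take $0\leq\chi\in\CIc(\Omega)$ with $\chi(\rho_0)=1$, and put
$q=\pm\chi\,(1-i\lambda)$. Then
$\Im(qp)=\pm\chi\,(p_2-\lambda p_1)=\pm\chi g\geq0$.
\end{proof}

\subsection{The order of vanishing}

With this $q$ we write $qp=a+ib$ and $V=H_a-Y_b$, as in Proposition
\ref{p:en}. For $H_a$ in place of $V$ the next lemma is classical; see
\cite[\S\S27.2--27.3]{Ho}. Because $b\geq0$, it has a short direct proof.

\begin{lem}
\label{l:ord}
The number $m=k(\rho_0)$ is even, and $V^mb(\rho_0)>0$.
\end{lem}

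\begin{proof}
We first recall why $k(\rho_0)$ can be computed from $a,b$ instead of
$p_1,p_2$. Let $\mathcal I_j$ be the ideal of smooth germs at $\rho_0$
generated by the $p_I$ with $|I|\leq j$. The identity
\[
\{\alpha p_i,\beta p_I\}=\alpha\beta\{p_i,p_I\}+\alpha\{p_i,\beta\}\,p_I
+\{\alpha,\beta p_I\}\,p_i
\]
shows that $\{\mathcal I_1,\mathcal I_j\}\subset\mathcal I_{j+1}$. As
$a,b\in\mathcal I_1$, their brackets of length $j$ lie in $\mathcal I_j$, and
so vanish at $\rho_0$ if $j\leq k(\rho_0)$. Since $q(\rho_0)\neq0$, the roles
of the two pairs can be exchanged, and the two orders agree.

Let $\gamma(t)=\exp(tV)\rho_0$. Suppose that $b(\gamma(t))=\Oo(t^{2l})$ as
$t\to0$, for some integer $l\geq1$. The inequality
$0\leq b(\rho+\sigma)\leq b(\rho)+\nabla b(\rho)\cdot\sigma+M|\sigma|^2$, with
$\sigma=-\nabla b(\rho)/2M$, gives the familiar bound $|\nabla b|^2\leq4Mb$.
Hence $\nabla b=\Oo(|t|^l)$ along $\gamma$. For integers $0\leq r\leq2l$
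consider the decreasing family of vector spaces
\[
J_r=\big\{\,f\in{\mathcal C}^\infty\;:\;f(\gamma(t))=\Oo(|t|^r),\ \
(\nabla f)(\gamma(t))=\Oo(|t|^{r-l})\ \text{ as }t\to0\,\big\}\,,
\]
where the second condition is void for $r\leq l$. Then $b\in J_{2l}$, the
elements of $J_1$ vanish at $\rho_0$, and we claim that
\begin{equation}
\label{eq:J}
VJ_r\subset J_{r-1}\,,\qquad H_bJ_r\subset J_r\,,\qquad Y_bJ_r\subset J_r\,,
\qquad 1\leq r\leq 2l\,.
\end{equation}
Indeed, along $\gamma$ we have $Vf=\frac d{dt}f$ and
$\nabla(Vf)=\frac d{dt}\nabla f+\Oo(|\nabla f|)$. Differentiation lowers the
order of vanishing of a smooth function of $t$ by at most one, so the first
inclusion follows. If $Z$ is $H_b$ or $Y_b$ and $f\in J_r$, then along
$\gamma$
\[
|Zf|\leq|\nabla b|\,|\nabla f|=\Oo(|t|^r)\,,\qquad
|\nabla(Zf)|\leq C(|\nabla b|+|\nabla f|)=\Oo(|t|^{r-l})\,,
\]
where the last step uses $r-l\leq l$. This proves \eqref{eq:J}.

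In particular both $H_a=V+Y_b$ and $H_b$ map $J_r$ into $J_{r-1}$. A bracket
of $a,b$ of length $j\geq2$ is either zero or, up to sign, the result of
applying $j-1$ of these two fields to $b$. For $j\leq2l$ it therefore lies in
$J_1$. Since also $a(\rho_0)=b(\rho_0)=0$, we have shown that
\begin{equation}
\label{eq:low}
b(\gamma(t))=\Oo(t^{2l})\ \Longrightarrow\ k(\rho_0)\geq2l\,.
\end{equation}

As $k(\rho_0)$ is finite, the zero of $b\circ\gamma$ at $t=0$ has finite
order. As $b\geq0$, this order is an even number $2l\geq2$, and
$V^{2l}b(\rho_0)>0$. In the expansion of $H_a^{2l}b=(V+Y_b)^{2l}b$, each term
other than $V^{2l}b$ has at most $2l-1$ factors $V$, and so lies in $J_1$ by
\eqref{eq:J}. Thus $H_a^{2l}b$ is a bracket of length $2l+1$ which is non-zero
at $\rho_0$. Together with \eqref{eq:low}, this gives $k(\rho_0)=2l$.
\end{proof}

\section{Proof of Theorem \ref{thm}}
\label{pf}

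The last ingredient is an inequality of Poincar\'e type on an interval.

\begin{lem}
\label{l:1d}
Let $\beta,v\geq0$ be smooth on $[0,\tau]$, and suppose that
$\beta^{(m)}\geq c>0$ there. Then, with $C$ depending only on $m$ and $c$,
\[
\int_0^\tau v\,dt\leq C\tau^{-m}\int_0^\tau\beta v\,dt
+\tau\int_0^\tau|v'|\,dt\,.
\]
\end{lem}

\begin{proof}
Fix $0\leq\psi\in\CIc((0,1))$ with integral one. Integrating by parts $m$
times, we find
\[
c\tau\leq\int_0^\tau\beta^{(m)}(t)\,\psi(t/\tau)\,dt
\leq\tau^{-m}\sup|\psi^{(m)}|\int_0^\tau\beta\,dt\,.
\]
Hence $\tau\min v\leq C\tau^{-m}\int_0^\tau\beta v\,dt$. Now integrate the
inequality $v\leq\min v+\int_0^\tau|v'|\,dt$ over $[0,\tau]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
By Lemma \ref{l:ord} each $k(\rho_0)$ is even, and therefore so is $k$.

Fix $\rho_0\in p^{-1}(0)$, and let $q$, $b$, $V$ and $m=k(\rho_0)\leq k$ be as
in \S\ref{geo}. Since $V^mb(\rho_0)>0$, we have $V(\rho_0)\neq0$. By the flow
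box theorem, $\rho_0$ has a coordinate neighbourhood
$\Omega=\{|t|<\delta,\ |y|<\delta\}$, relatively compact in a larger one, in
which $V=\partial_t$ and $\partial_t^mb\geq c>0$. These coordinates do not
depend on $h$, and $d\rho$ is comparable to $dt\,dy$ on $\Omega$.

Divide $[-\delta,\delta]$ into $\lceil h^{-1/(m+1)}\rceil$ intervals of equal
length $\tau$. Both $\tau^{-m}$ and $\tau/h$ are then $\Oo(h^{-m/(m+1)})$.
Apply Lemma \ref{l:1d} on each interval to $\beta=b(\cdot,y)$ and
$v=w(\cdot,y)$, add the results, and integrate in $y$. With Proposition
\ref{p:en} this gives, for $u\in\Sch(\RR^n)$,
\begin{equation}
\label{eq:loc}
\int_\Omega w\,d\rho\leq Ch^{-\frac m{m+1}}\int_\Omega\big(bw+h|Vw|\big)\,d\rho
\leq C'h^{-\frac k{k+1}}E(u)\,.
\end{equation}

Finitely many such sets $\Omega$ cover $p^{-1}(0)$. Outside their union $|p|$
has a positive lower bound, because $0\notin\Sigma_\infty(p)$. Proposition
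\ref{p:en} with $q=i\bar p$ gives $\int|p|^2w\,d\rho\leq CE(u)$, so the
integral of $w$ over that region is at most $CE(u)$. Adding the estimates
\eqref{eq:loc}, we obtain
\[
\|u\|^2=\int w\,d\rho\leq
Ch^{-\frac k{k+1}}\|Pu\|\,\|u\|+Ch^{\frac1{k+1}}\|u\|^2\,.
\]
For small $h$ the last term can be absorbed on the left. Thus
\begin{equation}
\label{eq:ap}
\|u\|\leq2Ch^{-\frac k{k+1}}\|Pu\|
\end{equation}
for $u\in\Sch(\RR^n)$, and by density for all $u\in L^2(\RR^n)$.

The adjoint $P^*=\bar p^{\,w}+\Oo(h)$ satisfies the same hypotheses, since
conjugating $p$ reflects $\Lambda(p)$ and $\Sigma_\infty(p)$ in the real axis
and changes each $p_I$ at most by a sign. So \eqref{eq:ap} holds for $P^*$ as
well. Hence $P$ is injective with closed and dense range, that is, invertible,
and \eqref{eq:ap} is \eqref{eq:main}. Finally, let $C$ be the constant in
\eqref{eq:main} and put $c_0=1/(2C)$. For $|z|\leq c_0h^{k/(k+1)}$ we have
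$\|zP^{-1}\|\leq1/2$, so $P-z=P(1-zP^{-1})$ is invertible.
\end{proof}

\end{document}
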